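\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\dist{\operatorname{dist}}
\def\DD{\mathbb D}
\def\CC{\mathbb C}

\title[Lipschitz estimates for the Lempert and Green functions]
{A short proof of the Lipschitz estimates for the Lempert and Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32F45, 32U35.}

\keywords{Lempert function, Kobayashi--Royden pseudometric,
pluricomplex Green function, Azukawa pseudometric, Lipschitz constant.}


\begin{document}

\begin{abstract} The Lipschitz estimates of Nikolov, Pflug and Thomas
for the Lempert function and the Kobayashi--Royden pseudometric are
obtained from one explicit disc, without assuming hyperbolicity. A
parallel argument gives their estimates for the Green function.
\end{abstract}

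\maketitle

\section{Introduction and results}

Let $D\subsetneq\CC^n$ be a domain, let $d(w)=\dist(w,\partial D)$, and
write $\DD$ for the unit disc. The Lempert function and the
Kobayashi--Royden pseudometric are given by
\begin{align*}
l_D(z,w)&=\inf\{\alpha\in(0,1):\exists\varphi\in\mathcal O(\DD,D),\
\varphi(0)=z,\ \varphi(\alpha)=w\},\\
\kappa_D(z;X)&=\inf\{\alpha>0:\exists\varphi\in\mathcal O(\DD,D),\
\varphi(0)=z,\ \alpha\varphi'(0)=X\}.
\end{align*}
(Constant discs show that allowing $\alpha=0$ changes nothing. For
$D=\CC^n$ both functions vanish, so this case may be left out.)

Nikolov, Pflug and Thomas (\cite{NPT}, Proposition 1) proved Lipschitz
estimates for $l_D$ and $\kappa_D$ when $D$ is hyperbolic, $K\Subset D$,
and condition (\ref{H}) below holds. This improved a H\"older estimate
of Krantz on strongly pseudoconvex domains (see \cite{NPT} for the
history, and \cite{Kra} for later work on the regularity of $\kappa_D$).

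The main purpose of this note is to derive their theorem in a few lines
from the two definitions. The argument does not need hyperbolicity, and
it gives explicit constants. All proofs are in Section 2.

\begin{proposition}\label{lem} Let $K\subset D$ and $c>0$ satisfy
\begin{equation}\label{H}
1-l_D(z,w)\le c\,d(w),\quad z\in K,\ w\in D.
\end{equation}
Then, for all $z,z'\in K$, $w,w'\in D$ and $X,X'\in\CC^n$,
\smallskip

\noindent{\rm(i)} $|l_D(z,w)-l_D(z',w')|\le 2c\|z-z'\|+c\|w-w'\|;$
\smallskip

\noindent{\rm(ii)} $|\kappa_D(z;X)-\kappa_D(z';X')|\le
c^2\max\{\|X\|,\|X'\|\}\|z-z'\|+c\|X-X'\|.$
\end{proposition}

\noindent{\bf Remark A.} The idea of shrinking a disc and adding an
affine term is taken from \cite{NPT}. What changes is the shrinking
factor. To move the point $\varphi(\alpha)$ by a vector $b$, one uses
the disc $\varphi(r\zeta)+r\zeta b/\alpha$. The choice in \cite{NPT} is
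$r=1-c\|b\|/\alpha$, which may be small or negative. The proof there
consists of four separate estimates, each split into two or three
cases, and it relies on lower bounds for $l_D$ and $\kappa_D$ that come
from hyperbolicity.

However, the added term shrinks with $r$ as well. It is therefore enough
to solve $1-r=rc\|b\|/\alpha$. The solution is always positive, and the
new parameter $\alpha/r$ is exactly $\alpha+c\|b\|$, which is already
the Lipschitz estimate. The centre can be moved in the same step, and
the same disc serves for both $l_D$ and $\kappa_D$.
\smallskip

The domain $D$ is \textit{taut} if every sequence in $\mathcal O(\DD,D)$
has a subsequence which converges in $\mathcal O(\DD,D)$ or diverges
compactly. For such domains we recover the converse statement
(\cite{NPT}, Corollary 2) and find the best Lipschitz constant in the
second variable. The corresponding identity for the Minkowski function
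of a balanced domain is in \cite{NPT}, Remark C.

\begin{corollary}\label{taut} If $D$ is taut and $z\in D$, then
$$\sup_{w\neq w'}\frac{|l_D(z,w)-l_D(z,w')|}{\|w-w'\|}
=\sup_{w\in D}\frac{1-l_D(z,w)}{d(w)}.$$
Moreover, $l_D$ is Lipschitz on $K\times D$ exactly when {\rm(\ref{H})}
holds for some $c$.
\end{corollary}

The Kobayashi--Buseman pseudometric $\hat\kappa_D(z;\cdot)$, that is,
the largest seminorm below $\kappa_D(z;\cdot)$, inherits the estimate
with the same constants (compare \cite{NPT}, Corollary 4).

\begin{corollary}\label{bus} Under {\rm(\ref{H})}, Proposition
{\rm\ref{lem}(ii)} also holds for $\hat\kappa_D$.
\end{corollary}

We turn to the second group of results in \cite{NPT}. The pluricomplex
Green function $g_D(z,\cdot)$ is the supremum of all negative
$v\in PSH(D)$ with a logarithmic pole at $z$, meaning that
$v\le\log\|\cdot-z\|+O(1)$ near $z$. Put $\tilde g_D=\exp g_D$. The
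Azukawa pseudometric is
$$A_D(z;X)=\limsup_{0\neq t\to0}\frac{\tilde g_D(z,z+tX)}{|t|}.$$

\begin{proposition}\label{green} Let $D$ be bounded, with diameter $R$.
Let $K\subset D$ and $c>0$ satisfy
\begin{equation}\label{G}
1-\tilde g_D(z,w)\le c\,d(w),\quad z\in K,\ w\in D,
\end{equation}
and put $C=c^2R$. Then, for all $z,z'\in K$, $w,w'\in D$ and
$X,X'\in\CC^n$,
\smallskip

\noindent{\rm(i)} $|\tilde g_D(z,w)-\tilde g_D(z',w')|\le
(c+C)\|z-z'\|+C\|w-w'\|;$
\smallskip

\noindent{\rm(ii)} $|A_D(z;X)-A_D(z';X')|\le
c^2\max\{\|X\|,\|X'\|\}\|z-z'\|+C\|X-X'\|;$
\smallskip

\noindent{\rm(iii)} $\displaystyle|g_D(z,w)-g_D(z,w')|\le
\frac{cR\|w-w'\|}{\min\{\|w-z\|,\|w'-z\|\}}$ \ if $w,w'\neq z$.
\end{proposition}

Condition (\ref{G}) can be tested with a single plurisubharmonic
function. As usual, a bounded domain is \textit{hyperconvex} if some
negative plurisubharmonic function on it tends to $0$ at the boundary.

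\begin{corollary}\label{equiv} For a bounded domain $D$, each of the
following properties implies the others:

{\rm(a)} $u/d$ is bounded for some negative $u\in PSH(D)$;

{\rm(b)} every $K\Subset D$ satisfies {\rm(\ref{G})} for some $c$;

{\rm(c)} $D$ is hyperconvex, and for every $K\Subset D$ the estimate of
Proposition {\rm\ref{green}(iii)} holds with some constant in place of
$cR$;

{\rm(d)} $D$ is hyperconvex, and such an estimate holds for one pole $z$.
\end{corollary}

Proposition \ref{green} and Corollary \ref{equiv} contain Proposition 5,
Corollary 6 and Proposition 7 of \cite{NPT}. The equivalence of (a), (c)
and (d) is drawn there from B\l ocki's proof of Theorem 3.1 in
\cite{Blo}. Since $\tilde g_D\le l_D$, property (a) also gives (\ref{H})
for every $K\Subset D$. This covers the bounded strongly pseudoconvex
domains.
\smallskip

\noindent{\bf Remark B.} The tools used for the Green function are
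known. Moving a plurisubharmonic envelope and gluing it to itself goes
back to Walsh \cite{Wal}. Perturbations of the identity that fix the
pole occur in B\l ocki's argument as presented in \cite{NPT}, and affine
ones in Poletsky's proof of continuity (\cite{Pol}, Section 4). In
\cite{NPT} the pole is moved by translating a sublevel set, whose Green
function is known (\cite{Zwo}, Lemma 4.2.7). Here one affine map moves
both points, and the level is chosen as in Remark A. As a result, we
need no approximating Green functions, Carath\'eodory extremals,
continuity of $g_D$, or integration along curves.

\section{Proofs}

{\it Proof of Proposition \ref{lem}.} Let $z\in K$. We claim that
\begin{align}
(1-c\|a\|)\,l_D(z+a,w+a+b)&\le l_D(z,w)+c\|b\|,\label{l}\\
(1-c\|a\|)\,\kappa_D(z+a;X+b)&\le\kappa_D(z;X)+c\|b\|\label{k}
\end{align}
for all $a,b\in\CC^n$ for which the left-hand sides are defined. We may
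suppose that $c\|a\|<1$. Given $\alpha>0$ and
$\varphi\in\mathcal O(\DD,D)$ with $\varphi(0)=z$, put
$$\beta=\frac{\alpha+c\|b\|}{1-c\|a\|}\ge\alpha,\qquad
\psi(\zeta)=\varphi(\alpha\zeta/\beta)+a+\zeta b/\beta.$$
Since $l_D(z,\varphi(\lambda))\le|\lambda|$, condition (\ref{H}) gives,
for $\zeta\in\DD$,
$$c\|a+\zeta b/\beta\|\le c\|a\|+c\|b\|/\beta=1-\alpha/\beta
<1-|\alpha\zeta/\beta|\le c\,d(\varphi(\alpha\zeta/\beta)).$$
Thus $\psi\in\mathcal O(\DD,D)$, and $\psi(0)=z+a$.

If $\varphi(\alpha)=w$, then $l_D(z+a,w+a+b)\le\beta$, because either
$\beta\ge1$ or $\psi(\beta)=w+a+b$. If $\alpha\varphi'(0)=X$, then
$\beta\psi'(0)=X+b$, so $\kappa_D(z+a;X+b)\le\beta$. Taking the infimum
over $\alpha$ proves (\ref{l}) and (\ref{k}).

Now let $a=z'-z$. With $b=w'-w-a$, inequality (\ref{l}) and $l_D\le1$
give
$$l_D(z',w')-l_D(z,w)\le c\|a\|+c\|b\|\le2c\|z'-z\|+c\|w'-w\|.$$
With $b=X'-X$, inequality (\ref{k}) reads
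$$\kappa_D(z';X')-\kappa_D(z;X)\le c\|z'-z\|\,\kappa_D(z';X')+c\|X'-X\|,$$
and $\kappa_D(z';X')\le c\|X'\|$ by (\ref{k}) at the point $z'$ with
$a=X=0$. Exchanging the primed and unprimed variables, we obtain (i)
and (ii).\qed
\medskip

{\it Proof of Corollary \ref{taut}.} The inequality $\le$ is Proposition
\ref{lem}(i) for $K=\{z\}$. For the reverse one, fix $w$, choose
$p\in\partial D$ with $\|w-p\|=d(w)$, and let $D\ni w_j\to p$. Then
$l_D(z,w_j)\to1$. Otherwise, along a subsequence, there would be discs
with $\varphi_j(0)=z$, $\varphi_j(\alpha_j)=w_j$ and
$\alpha_j\to\alpha<1$, and tautness would give a limit
$\varphi\in\mathcal O(\DD,D)$ with $\varphi(\alpha)=p\notin D$. So the
difference quotients for the pairs $w,w_j$ tend to $(1-l_D(z,w))/d(w)$.
This proves the identity. Together with Proposition \ref{lem}(i), it
gives the last assertion.\qed
\medskip

{\it Proof of Corollary \ref{bus}.} Estimate (ii) was deduced from
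(\ref{k}) alone, so we check (\ref{k}) for $\hat\kappa_D$. Let
$c\|a\|<1$. By (\ref{k}) with $b=0$, the seminorm
$(1-c\|a\|)\hat\kappa_D(z+a;\cdot)$ lies below $\kappa_D(z;\cdot)$, hence
below $\hat\kappa_D(z;\cdot)$. Finally,
$$\hat\kappa_D(z;X+b)\le\hat\kappa_D(z;X)+\kappa_D(z;b)
\le\hat\kappa_D(z;X)+c\|b\|,$$
as required.\qed
\medskip

The remaining proofs use two elementary facts (see \cite{Kli}, Chapters
2 and 6). We count the constant $-\infty$ as plurisubharmonic. First, if
$D$ has diameter $R<\infty$, then $g_D(z,\cdot)$ is negative and
plurisubharmonic, and comparison with balls gives
\begin{equation}\label{ball}
\|\zeta-z\|/R\le\tilde g_D(z,\zeta)\le\|\zeta-z\|/d(z),\quad z,\zeta\in D.
\end{equation}
Second, let $U\subset D$ be open, $v_1\in PSH(D)$ and $v_2\in PSH(U)$,
with $\limsup_{U\ni\zeta\to p}v_2(\zeta)\le v_1(p)$ for all
$p\in D\cap\partial U$. Then the function equal to $\max\{v_1,v_2\}$ on
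$U$ and to $v_1$ on $D\setminus U$ is plurisubharmonic. We say that it
is obtained by \textit{gluing} $v_2$ to $v_1$.
\medskip

{\it Proof of Proposition \ref{green}.} Taking $w=z$ in (\ref{G}) shows
that $1/d\le c$ on $K$. In particular, $c\le C$.

Write $z'=z+a$ and $w'=w+a+b$, and suppose for the moment that
$c\|a\|<1$ and $w\neq z$. Put
$$F(\zeta)=\zeta+a+\frac{\langle\zeta-z,w-z\rangle}{\|w-z\|^2}\,b,\qquad
s=\frac{\|b\|}{\|w-z\|},\qquad r=\frac{1-c\|a\|}{1+cRs}.$$
Then $F$ is holomorphic, $F(z)=z'$ and $F(w)=w'$. On the open set
$U=\{\zeta\in D:\tilde g_D(z,\zeta)<r\}$ we have $\|\zeta-z\|<Rr$ by
(\ref{ball}), so
$$c\|F(\zeta)-\zeta\|\le c\|a\|+cRrs=1-r<1-\tilde g_D(z,\zeta)
\le c\,d(\zeta).$$
Thus $F(U)\subset D$. The function $v_2=g_D(z',F(\cdot))+\log r$ is
smaller than $\log r$ on $U$, while $g_D(z,\cdot)\ge\log r$ on
$D\setminus U$. Hence $v_2$ can be glued to $g_D(z,\cdot)$. The result is
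negative and, by (\ref{ball}), has a logarithmic pole at $z$. By the
definition of $g_D$, it follows that $v_2\le g_D(z,\cdot)$ on $U$. So
$r\tilde g_D(z',w')\le\tilde g_D(z,w)$ if $w\in U$, and this is trivially
true if $w\notin U$. In other words,
\begin{equation}\label{mult}
(1-c\|a\|)\,\tilde g_D(z',w')\le
\Big(1+\frac{cR\|b\|}{\|w-z\|}\Big)\tilde g_D(z,w).
\end{equation}
For $a=0$, taking logarithms and exchanging $w$ and $w'$ gives (iii).

By (\ref{ball}), $\tilde g_D(z,w)\le c\|w-z\|$, so (\ref{mult}) implies
\begin{equation}\label{g}
(1-c\|a\|)\,\tilde g_D(z+a,w+a+b)\le\tilde g_D(z,w)+C\|b\|.
\end{equation}
This also holds if $c\|a\|\ge1$, and it holds for $w=z$ because
$\tilde g_D(z',z'+b)\le c\|b\|$. Replace $w$ by $z+tX$ and $b$ by $tb$,
divide by $|t|$, and take upper limits as $t\to0$. We get
\begin{equation}\label{A}
(1-c\|a\|)\,A_D(z+a;X+b)\le A_D(z;X)+C\|b\|.
\end{equation}
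Since $\tilde g_D\le1$ and $A_D(z';X')\le c\|X'\|$, statements (i) and
(ii) follow from (\ref{g}) and (\ref{A}) as in the last paragraph of the
proof of Proposition \ref{lem}.\qed
\medskip

{\it Proof of Corollary \ref{equiv}.} We begin with a standard barrier
(cf. \cite{Dem}, proof of Theorem 4.3). Let $u\in PSH(D)$ be negative
and let $K\Subset D$. Choose $\rho>0$ and a compact set $K'\subset D$
containing all balls of radius $\rho$ centred in $K$. Choose $M>0$ with
$Mu\le\log(\rho/R)$ on $K'$. For $z\in K$, the restriction of $Mu$ to
$D\setminus K'$ can be glued to $\log(\|\cdot-z\|/R)$. Hence
\begin{equation}\label{bar}
g_D(z,w)\ge Mu(w),\quad z\in K,\ w\in D\setminus K'.
\end{equation}

(a)$\Rightarrow$(b). Outside $K'$ we have
$1-\tilde g_D(z,\cdot)\le-g_D(z,\cdot)\le-Mu$, and on $K'$ the function
$d$ has a positive minimum.

(b)$\Rightarrow$(c). By (\ref{G}), the negative plurisubharmonic
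function $\tilde g_D(z,\cdot)-1$ tends to $0$ at $\partial D$. The
estimate is Proposition \ref{green}(iii).

(c)$\Rightarrow$(d). Take $K=\{z\}$.

(d)$\Rightarrow$(a). By hyperconvexity and (\ref{bar}), $g_D(z,w')\to0$
as $w'\to\partial D$. In the assumed estimate, let $w'$ tend to a
boundary point nearest to $w$. For some constant $C'$ this gives
$$-g_D(z,w)\le\frac{C'd(w)}{\min\{\|w-z\|,d(z)\}},\quad w\neq z.$$
Put $u=\max\{g_D(z,\cdot),-1\}$. Then $u/d$ is bounded where
$\|w-z\|\ge d(z)/2$. At all other points $d(w)\ge d(z)/2$ and $|u|\le1$,
so (a) holds.\qed

\end{document}
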